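\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\title{One Good to Spare: Exactly Envy-Free Lotteries over\\ Approximate EFX Allocations via Priced Cycle Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery over allocations of indivisible goods can be envy-free in expectation while each of its outcomes is envy-free up to one good. Once the outcomes must approximate \emph{envy-freeness up to any good} (EFX), the known results for general additive instances lose a constant factor in expectation. We show that giving up a single good removes this loss. For any number of additive agents, there is an \emph{exactly} ex-ante envy-free lottery whose outcomes are $1/4$-EFX and leave at most one good unallocated. If $k$ goods may be left, the factor rises to $k/(2k+2)$. Alternatively, for any $\delta\in(0,1/2]$, we obtain the factor $\delta/2$ while allocating everything with probability at least $1-\delta$.

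Finally, we give exactly envy-free lotteries over complete allocations that are $1/4$-EF2X, or that meet the $1/4$-EFX condition for all agents but one. Whether constant-factor EFX is attainable with no relaxation at all remains open.
\end{abstract}

\section{Introduction}

Envy cannot always be avoided when goods are indivisible, and there are two standard responses. One is to relax the requirement, asking for envy-freeness up to one good (EF1) or up to any good (EFX). The other is to randomize, so that nobody is envious in expectation. \emph{Best-of-both-worlds} fairness asks for a lottery that does both. The basic result of this area is that additive agents always admit an ex-ante envy-free lottery over EF1 allocations \cite{AFSV}.

Strengthening EF1 to EFX was posed as an open problem in that work, and it is the central question of \cite{FMNP,KPVVY}. Since the existence of EFX allocations is unresolved, the natural target is a constant approximation. The lotteries of \cite{AFSV} give no approximation of EFX at all \cite{FMNP}. Feldman, Mauras, Narayan and Ponitka \cite{FMNP} obtain $1/2$-EFX, but their lottery is only $1/2$-envy-free in expectation. Kavitha, Panchapakesan, Vaish, Viswanathan and Yadav \cite{KPVVY} lose the same factor ex ante, even though they may leave $n-1$ or more goods unallocated, where $n$ is the number of agents.

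We ask how much has to be sacrificed to keep the ex-ante guarantee exact.

\medskip
\noindent\textbf{Contribution.} We prove that one good is enough, however many agents and goods there are.

\begin{mainthm}
For additive valuations, each of the following ex-post guarantees is achieved by some exactly ex-ante envy-free lottery:
\begin{enumerate}[label=\rm{\roman*)},itemsep=2pt,topsep=2pt]
\item $1/4$-EFX, with at most one good unallocated;
\item $k/(2k+2)$-EFX, with at most $k$ goods unallocated, for any integer $k\ge1$;
\item $\delta/2$-EFX, with at most one good unallocated and with none unallocated with probability at least $1-\delta$, for any $\delta\in(0,1/2]$.
\end{enumerate}
\end{mainthm}

To our knowledge, these are the first results for general additive instances that combine exact ex-ante envy-freeness with a constant approximation of EFX. Table~\ref{tab} compares them with earlier work. The first phase of our construction also yields exact EFX with at most $n-1$ unallocated goods, for all monotone valuations (Proposition~\ref{prop:charity}). This answers a question of \cite{KPVVY}.

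\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
 & Valuations & Ex ante & Ex post & Unallocated goods\\ \midrule
\cite{AFSV} & additive & EF & EF1 & $0$\\
\cite{FMNP} & subadditive & $1/2$-EF & $1/2$-EFX, EF1 & $0$\\
\cite{KPVVY} & monotone & $1/2$-EF & EFX & no bound on number\\
\cite{KPVVY} & subadditive & $1/2$-proportional & EFX & $\le n-1$\\ \midrule
Prop.~\ref{prop:charity} & monotone & EF & EFX & $\le n-1$\\
Thm.~\ref{thm:main} & additive & EF & $k/(2k+2)$-EFX & $\le k$\\
Thm.~\ref{thm:main} & additive & EF & $1/4$-EFX & $\le 1$\\
Thm.~\ref{thm:complete} & additive & EF & $1/4$-EF2X & $0$\\ \bottomrule
\end{tabular}
\caption{Known and new guarantees for any number of agents.}\label{tab}
\end{table}

We do not fully settle the problem for complete allocations. Section~\ref{sec:complete} shows that the last good can be allocated if we exempt one agent, or if two goods rather than one are removed from an envied bundle. We do not know whether it can be allocated at no cost. Our results concern existence, and we make no claim about running time.

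The construction shares the two-phase outline of Amanatidis, Markakis and Ntokos \cite{AMN}. A preprocessing phase produces a fair partial allocation after which the remaining goods are small for everybody. Cycle elimination then hands out those goods without lowering anyone's guarantee. We run both phases in an assignment market, whose prices certify ex-ante fairness. This creates an obstacle: a cycle that respects the prices may need a fresh good for each of many bundles, and the goods may run out.

To overcome it, we use probability shares of a real good. Like the \emph{virtual goods} of \cite{AMN}, they sit in boxes whose real contents are fixed only at the end. We pour one good into the boxes, putting at most a share $\theta$ in each. If it is used up, it has been allocated. Otherwise, fewer than $1/\theta$ boxes reach the cap, and every other box can be reached from them. So there is now a cycle that needs fewer than $1/\theta$ fresh goods.

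\medskip
\noindent\textbf{Related work.} Envy-cycle elimination is due to Lipton et al.\ \cite{LMMS}, and EFX to Caragiannis et al.\ \cite{CKMPSW}. Without ex-ante requirements, the approximation factor for additive valuations has moved from $1/2$ \cite{PR} to $0.618$ \cite{AMN} and recently to $1/\sqrt2$ \cite{Prakash}. Exact EFX can fail for submodular valuations \cite{AMMMSSW}. It is attainable if $n-1$ goods may be left unallocated \cite{CKMS}, and four additive agents need to give up at most one good \cite{BCFF}. Our preprocessing is a priced version of the minimal envied subsets and source cycles of \cite{CKMS}.

Exact ex-ante envy-freeness is known to be compatible with EFX for two additive agents \cite{FMNP} and for three lexicographic agents \cite{PV}. For any number of lexicographic agents, \cite{KPVVY} obtain the ex-ante factor $9/10$. Babaioff, Ezra and Feige \cite{BEF} combine ex-ante proportionality with half of the maximin share.

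The step from prices to lotteries is due to Panchapakesan and Vaish \cite{PV}. They derive ex-ante envy-freeness from the existence of suitable envy-freeable allocations \cite{HS}. We apply their argument to envy-freeable \emph{lotteries}, because complete envy-freeable allocations need not approximate EFX within any factor (Appendix~\ref{app}). Our markets are assignment games \cite{SS}, and the pouring step rests on the perturbation lemma of Alkan, Demange and Gale \cite{ADG}. Bei et al.\ \cite{BLLLL} use a related step to distribute a cake alongside indivisible goods.

\section{Preliminaries}

There are $n\ge2$ agents, forming a set $N$, and a finite set $M$ of goods. Agent $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$. Valuations are additive unless we say otherwise. An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of disjoint subsets of $M$. We write $D(A)=M\setminus\bigcup_iA_i$, and call $A$ \emph{complete} if $D(A)=\emptyset$. A \emph{lottery} is a probability distribution over allocations, and its \emph{outcomes} are the allocations in its support.

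\subsection{Fairness Concepts}

\begin{definition}
Let $\alpha\in(0,1]$. Agent $i$ is \emph{$\alpha$-satisfied} in $A$ if $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{h\})$ for all $j\ne i$ and $h\in A_j$. The allocation is
\begin{enumerate}[label=\rm{\alph*)},itemsep=2pt,topsep=2pt]
\item \emph{$\alpha$-EFX} if every agent is $\alpha$-satisfied (and \emph{EFX} if $\alpha=1$);
\item \emph{robustly $\alpha$-EFX} if $v_i(A_i)\ge\alpha\, v_i\big((A_j\setminus\{h\})\cup D(A)\big)$ for all $i\ne j$ and $h\in A_j$;
\item \emph{$\alpha$-EF2X} if $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{h,h'\})$ for all $i\neq j$ and distinct $h,h'\in A_j$.
\end{enumerate}
\end{definition}

Clearly b) implies a). None of these conditions changes when an agent's valuation is multiplied by a positive constant.

\begin{definition}
A lottery is \emph{ex-ante $\beta$-EF} if $\E[v_i(A_i)]\ge\beta\,\E[v_i(A_j)]$ for all $i,j$, and \emph{ex-ante envy-free} if this holds for $\beta=1$. It is \emph{envy-freeable} if there is $p\in\R^n$ such that, for all $i,j$,
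\[
\E[v_i(A_i)]-p_i\ \ge\ \E[v_i(A_j)]-p_j .
\]
\end{definition}

The next lemma is the reduction of \cite{PV}, stated for sets of lotteries. It does not need additivity.

\begin{lemma}\label{lem:dual}
Let $\LL$ be a compact convex set of lotteries. Suppose that for every $c\in\R^n_{>0}$, some member of $\LL$ is envy-freeable for the valuations $c_1v_1,\dots,c_nv_n$. Then $\LL$ contains an ex-ante envy-free lottery.
\end{lemma}

\begin{proof}
For $L\in\LL$ and $i\ne j$, let $d_{ij}(L)=\E[v_i(A_i)]-\E[v_i(A_j)]$. If the claim fails, the compact convex set $d(\LL)$ misses the nonnegative orthant. By strict separation there is $y\ge0$ with $\max_{L\in\LL}\sum_{i\ne j}y_{ij}d_{ij}(L)<0$. After a small perturbation, all $y_{ij}$ are positive.

Let $\pi>0$ be the stationary distribution of the continuous-time Markov chain on $N$ with rates $y_{ij}$. Thus $\pi_i\sum_{j\ne i}y_{ij}=\sum_{j\ne i}\pi_jy_{ji}$ for every $i$. Taking $c_i=1/\pi_i$ gives $L\in\LL$ and $p$ with $d_{ij}(L)\ge\pi_i(p_i-p_j)$. Hence
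\[
\sum_{i\ne j}y_{ij}d_{ij}(L)\ \ge\ \sum_i p_i\Big(\pi_i\sum_{j\ne i}y_{ij}-\sum_{j\ne i}\pi_jy_{ji}\Big)=0,
\]
a contradiction.
\end{proof}

\subsection{Markets and Cycle Elimination}

A \emph{market} consists of $n$ \emph{boxes} and a matrix $V$, where $V_{ij}$ is the value of box $j$ to agent $i$.

\begin{definition}
An \emph{equilibrium} $(\sigma,q,u)$ consists of a bijection $\sigma$ from agents to boxes, prices $q\in\R^n_{\ge0}$ and utilities $u\in\R^n_{\ge0}$, such that
\[
V_{ij}\le u_i+q_j\quad\text{for all }i,j,\qquad\text{with equality if }j=\sigma(i).
\]
\end{definition}

Agent $i$ \emph{holds} box $\sigma(i)$. A pair $(i,j)$ is \emph{tight} if $V_{ij}=u_i+q_j$. The \emph{tight graph} has the boxes as vertices, and an arc $j\to j'$ whenever the holder of $j$ is tight with $j'$. A set $Z$ of boxes \emph{spans} if every box can be reached from $Z$ by a directed path, possibly of length zero.

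We use two operations. The first improves some boxes gradually, and is the linear case of the perturbation lemma of \cite{ADG}.

\begin{lemma}\label{lem:perturb}
Fix an equilibrium. Let $U$ be a nonempty set of boxes that no arc enters from outside, and let $a_{ij}>0$ for $i\in N$ and $j\in U$. Then there are numbers $t_j>0$, $j\in U$, with the following property for all sufficiently small $\varepsilon>0$. Change the columns and prices of $U$, keeping prices nonnegative, so that $V_{ij}-q_j$ grows by $\varepsilon a_{ij}t_j$ for all $i\in N$ and $j\in U$. Then the new values and prices admit an equilibrium with utilities $u'\ge u$, $u'\ne u$.
\end{lemma}

\begin{proof}
Let $N_U$ be the set of holders of boxes in $U$. The tight pairs in $N_U\times U$ contain a perfect matching, given by $\sigma$. Among such perfect matchings, let $\tau$ maximize $\sum_{i\in N_U}\log a_{i\tau(i)}$. By linear programming duality, there are reals $\gamma_i,\beta_j$ with $\log a_{ij}\le\gamma_i+\beta_j$ on all tight pairs in $N_U\times U$, with equality on $\tau$. Put $s_i=e^{\gamma_i}$ and $t_j=e^{-\beta_j}$. Then $a_{ij}t_j\le s_i$ on these pairs, with equality on $\tau$.

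Give each $i\in N_U$ the box $\tau(i)$ and the utility $u_i+\varepsilon s_i$, and leave the other agents unchanged. The required equalities hold. So do the inequalities for boxes outside $U$ and for tight pairs in $N_U\times U$. Every remaining pair was not tight, since no arc enters $U$, so its inequality survives for small $\varepsilon$.
\end{proof}

The second operation replaces boxes along a cycle.

\begin{lemma}\label{lem:cycle}
Fix an equilibrium in which $Z$ spans. For each $z\in Z$, let a new column $(W_{iz})_{i\in N}$ be proposed, and assume that $r_z=\max_i(W_{iz}-u_i)\ge0$. Then there is a nonempty $C\subseteq Z$ with the following property. If every $z\in C$ receives its proposed column and the price $r_z$, the new values and prices admit an equilibrium with the same utilities $u$. If all proposed columns are equal, we can take $|C|=1$.
\end{lemma}

\begin{proof}
Breadth-first search from $Z$ partitions the boxes into out-trees of the tight graph, one rooted at each box of $Z$. For $z\in Z$, choose an agent $i_z$ attaining $r_z$, and let $f(z)$ be the root of the tree containing $\sigma(i_z)$. Let $C$ be the vertex set of a cycle of the map $f:Z\to Z$. If all proposed columns are equal, choose the same agent $i_z$ for every $z$. Then $f$ is constant and $|C|=1$.

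For each $z\in C$, take the tree path from $f(z)$ to $\sigma(i_z)$. Since $f$ permutes $C$, these paths lie in distinct trees, and their first boxes are exactly the boxes of $C$. On each path, move the holder of every box but the last one step forward, and move $i_z$ to box $z$. The result is a bijection.

An agent who moves forward enters a box outside $Z$. That box is unchanged, and she is tight with it. Agent $i_z$ is tight with the new box $z$ at price $r_z$. Agents who do not move hold unchanged boxes. Finally, $W_{iz}\le u_i+r_z$ for all $i$, by the definition of $r_z$.
\end{proof}

\section{An Algorithm That Spares One Good}

Algorithm~\ref{alg} takes a parameter $\theta\in(0,1)$ and returns an envy-freeable lottery. It assumes that $v_i(g)>0$ for all $i$ and $g$. We remove this assumption in the proof of Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Preprocessing.} A \emph{configuration} consists of disjoint bundles $B_1,\dots,B_n$ and an equilibrium of the market $V_{ij}=v_i(B_j)$, such that
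\begin{equation}\label{eq:base}
v_i(B_j\setminus\{h\})\le u_i\qquad\text{for all $i,j$ and all }h\in B_j .
\end{equation}
Empty bundles with zero prices and utilities form a configuration. The preprocessing phase selects a configuration that lexicographically maximizes
\[
\Big(\sum_iu_i,\ \ \sum_jq_j,\ \ \sum_j|B_j|\Big).
\]
A maximizer exists: there are finitely many choices of bundles and of $\sigma$, and for each of them the feasible pairs $(q,u)$ form a compact set. We denote the selected utilities by $u^0$, and call $P=M\setminus\bigcup_jB_j$ the \emph{pool}. The bundles $B_j$ and the pool stay fixed from now on.

\medskip
\noindent\textbf{Shares.} Let $x_{jg}\ge0$ be the share of good $g\in P$ placed in box $j$, where $\sum_jx_{jg}\le1$. Good $g$ is \emph{finished} if this sum equals $1$, and \emph{open} if it lies strictly between $0$ and $1$. A \emph{state} consists of shares $x$ and an equilibrium of the market
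\[
V^x_{ij}=v_i(B_j)+\sum_{g\in P}x_{jg}\,v_i(g).
\]
A state is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*),itemsep=2pt,topsep=2pt]
\item $u\ge u^0$;
\item every share lies in $[0,\theta]\cup\{1\}$;
\item whenever box $j$ has a positive share of some good, $v_i(B_j)\le u_i$ for all $i$.
\end{enumerate}
Condition (A2) limits how far an agent's realized value can fall below its expectation. Condition (A3) keeps pool goods away from bundles that are already too attractive.

For an unfinished good $g$, the operation $\textsc{Pour}(g)$ considers all admissible states in which the shares of $g$ are at most $\theta$ and the shares of the other goods are as in the current state. It moves to one that maximizes $\sum_iu_i$. This set contains the current state, by (A2). It is compact, because it is bounded and (A3) is, for each box, a union of two closed conditions.

\begin{algorithm}[ht]
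\DontPrintSemicolon
Run the preprocessing phase, and set $x=0$\;
\While{some good of $P$ is unfinished}{
 Let $g$ be the open good, or any unfinished good if none is open\;
 $\textsc{Pour}(g)$\;
 \If{$g$ is unfinished}{
  $Z=\{j: x_{jg}=\theta\}$\;
  \lIf{fewer than $|Z|$ goods other than $g$ are unfinished}{exit the loop}\label{line:exit}
  Choose distinct unfinished goods $g_z\ne g$, one for each $z\in Z$\;
  Apply Lemma~\ref{lem:cycle} with $W_{iz}=V^x_{iz}+v_i(g_z)$, and set $x_{zg_z}=1$ for $z\in C$\label{line:cycle}\;
 }
}
Independently for each $g\in P$, add $g$ to box $j$ with probability $x_{jg}$, and leave it unallocated with the remaining probability\;
Give each agent $i$ the bundle $B_{\sigma(i)}$ and the goods added to box $\sigma(i)$\;
\caption{Pour-and-Eliminate$(\theta)$}\label{alg}
\end{algorithm}

\section{Fairness Guarantees of Algorithm \ref{alg}}

We first show that preprocessing leaves a small pool. This step works for all monotone valuations.

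\begin{lemma}\label{lem:pre}
For monotone valuations, the selected configuration satisfies
\begin{enumerate}[label=\rm{\alph*)},itemsep=2pt,topsep=2pt]
\item $v_i(P)\le u^0_i$ for all $i$, and
\item $|P|\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of boxes of price zero. We claim that $Z$ spans. Otherwise, let $U$ be the set of boxes not reachable from $Z$. No arc enters $U$, and all its prices are positive. Lemma~\ref{lem:perturb} with $a_{ij}=1$ lets us lower these prices and increase $\sum_iu_i$ without decreasing any utility. This preserves \eqref{eq:base} and contradicts maximality.

Call a set $S$ of goods \emph{wanted} if $v_i(S)>u^0_i$ for some $i$. An inclusion-minimal wanted set $S$ satisfies $v_i(S\setminus\{h\})\le u_i^0$ for all $i$ and all $h\in S$. It also satisfies $\max_i(v_i(S)-u^0_i)>0$.

a) Suppose that $P$ is wanted, and take a minimal wanted $S\subseteq P$. Propose the column $(v_i(S))_{i\in N}$ for every box of $Z$. By Lemma~\ref{lem:cycle}, we can replace the bundle of a single box of price zero by $S$, at a positive price and with the same utilities. This is a configuration with larger $\sum_jq_j$, a contradiction.

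b) Suppose that $|P|\ge|Z|$, and choose distinct goods $g_z\in P$ for $z\in Z$. If some $B_z\cup\{g_z\}$ is not wanted, add $g_z$ to $B_z$. By monotonicity, the same equilibrium remains valid and \eqref{eq:base} still holds. More goods are now allocated, a contradiction.

So each $B_z\cup\{g_z\}$ contains a minimal wanted set $S_z$, and these sets are disjoint. Propose $(v_i(S_z))_{i\in N}$ for each $z\in Z$. Lemma~\ref{lem:cycle} again gives a configuration with the same utilities and larger $\sum_jq_j$, a contradiction. Hence $|P|<|Z|\le n$.
\end{proof}

Stopping here already gives a best-of-both-worlds guarantee.

\begin{proposition}\label{prop:charity}
For monotone valuations, there is an ex-ante envy-free lottery in which every outcome $A$ is EFX, has $|D(A)|\le n-1$, and satisfies $v_i(D(A))\le v_i(A_i)$ for all $i$.
\end{proposition}

\begin{proof}
Let $\LL$ be the set of lotteries over such allocations. Given $c\in\R^n_{>0}$, run the preprocessing phase on the valuations $c_iv_i$, and put $A_i=B_{\sigma(i)}$. Then $c_iv_i(A_i)\ge u_i^0$, so $A$ has the stated properties by \eqref{eq:base} and Lemma~\ref{lem:pre}. It is envy-freeable for the scaled valuations, with $p_i=q_{\sigma(i)}$. Lemma~\ref{lem:dual} applies.
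\end{proof}

\subsection{The Number of Unallocated Goods}

The next lemma is the key step. A good that cannot be poured out completely makes the whole market reachable from a few boxes.

\begin{lemma}\label{lem:pour}
If $g$ is unfinished after $\textsc{Pour}(g)$, then $Z=\{j:x_{jg}=\theta\}$ spans and $1\le|Z|<1/\theta$.
\end{lemma}

\begin{proof}
Suppose that the set $U$ of boxes not reachable from $Z$ is nonempty. No arc enters $U$, and $x_{jg}<\theta$ for all $j\in U$. Apply Lemma~\ref{lem:perturb} with
\[
a_{ij}=\begin{cases}1&\text{if }q_j>0,\\ v_i(g)&\text{if }q_j=0.\end{cases}
\]
For $j\in U$, lower $q_j$ by $\varepsilon t_j$ in the first case, and raise $x_{jg}$ by $\varepsilon t_j$ in the second. For small $\varepsilon$, prices stay nonnegative, the shares of $g$ stay at most $\theta$, and their sum stays below $1$. We obtain a state with utilities $u'\ge u$, $u'\ne u$.

This state satisfies (A1) and (A2). Condition (A3) persists for boxes that already had a positive share. Any other box $j$ that receives a share had price zero, so $v_i(B_j)\le V^x_{ij}\le u_i\le u_i'$ for all $i$. The new state is therefore admissible, contradicting the choice made by $\textsc{Pour}(g)$.

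Hence $Z$ spans, and in particular it is nonempty. Finally, $\theta|Z|\le\sum_jx_{jg}<1$.
\end{proof}

\begin{lemma}\label{lem:loop}
The loop of Algorithm~\ref{alg} ends in an admissible state with at most $\lceil1/\theta\rceil-1$ unfinished goods. If $\theta\ge1/2$ and a good $g$ is unfinished, then there is a box $z$ such that $x_{zg}=\theta$ and $\{z\}$ spans.
\end{lemma}

\begin{proof}
We maintain that the state is admissible and at most one good is open. This holds initially, and $\textsc{Pour}(g)$ preserves it by the choice of $g$.

In line~\ref{line:cycle}, the set $Z$ spans by Lemma~\ref{lem:pour}. Also $r_z\ge q_z\ge0$, as one sees by considering the holder of $z$. So Lemma~\ref{lem:cycle} applies. Each $g_z$ is unfinished and not open, so all its shares are zero and we may set $x_{zg_z}=1$. Utilities do not change, and each box of $Z$ already has a positive share of $g$. Thus (A1)--(A3) continue to hold, and no further good becomes open.

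Finished goods remain finished, and every iteration that does not exit finishes at least one more. So the loop ends. If it ends in line~\ref{line:exit}, at most $|Z|$ goods are unfinished, counting $g$. The claims follow from $1\le |Z|<1/\theta$.
\end{proof}

\subsection{Envy-Freeness up to Any Good}

The following bounds hold for every realization of the final rounding.

\begin{lemma}\label{lem:expost}
Round a state that satisfies \emph{(A1)} and \emph{(A3)}. Let $A$ be an outcome and $i$ an agent.
\begin{enumerate}[label=\rm{\alph*)},itemsep=2pt,topsep=2pt]
\item For all $j\neq i$ and $h\in A_j$, we have $v_i\big((A_j\setminus\{h\})\cup D(A)\big)\le2u_i$.
\item If $x_{\sigma(i)g}\le\theta$ for all $g\in P\setminus A_i$, then $v_i(A_i)\ge(1-\theta)u_i$.
\end{enumerate}
In particular, every outcome of an admissible state is robustly $\frac{1-\theta}{2}$-EFX.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pre} and (A1), $v_i(P)\le u_i^0\le u_i$. Also $D(A)\subseteq P$.

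a) Let $b=\sigma(j)$. If box $b$ has no positive share, then $A_j=B_b$. By \eqref{eq:base}, the value in question is at most $u_i^0+v_i(P)\le2u_i$. Otherwise, (A3) gives
\[
v_i(A_j\cup D(A))\le v_i(B_b)+v_i(P)\le2u_i.
\]

b) Every share is at most $1$, and $V^x_{i\sigma(i)}=u_i+q_{\sigma(i)}\ge u_i$. Hence
\[
v_i(A_i)\ \ge\ V^x_{i\sigma(i)}-\sum_{g\in P\setminus A_i}x_{\sigma(i)g}\,v_i(g)\ \ge\ u_i-\theta\,v_i(P)\ \ge\ (1-\theta)u_i.
\]

In an admissible state the hypothesis of b) always holds. Indeed, by (A2) a share above $\theta$ equals $1$, and such a good is certain to be added to the box.
\end{proof}

\subsection{Ex-Ante Envy-Freeness}

We can now prove the Main Theorem. Its three parts are the cases $\theta=1/2$, $\theta=1/(k+1)$ and $\theta=1-\delta$ of the following statement.

\begin{theorem}\label{thm:main}
Let the valuations be additive, and let $\theta\in(0,1)$. There is an ex-ante envy-free lottery in which every outcome is robustly $\frac{1-\theta}{2}$-EFX and leaves at most $\lceil1/\theta\rceil-1$ goods unallocated. If $\theta\ge1/2$, the outcome is also complete with probability at least $\theta$.
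\end{theorem}

\begin{proof}
Assume first that all values $v_i(g)$ are positive. Let $\LL$ be the set of lotteries with all the stated properties, except possibly ex-ante envy-freeness. These properties restrict the support and impose at most one further linear inequality. So $\LL$ is compact and convex.

Given $c\in\R^n_{>0}$, run Algorithm~\ref{alg} on the valuations $c_iv_i$. Finished goods are always allocated. If $\theta\ge 1/2$, the unfinished good, if there is one, is allocated with probability at least $\theta$. By Lemmas~\ref{lem:loop} and~\ref{lem:expost}, the resulting lottery lies in $\LL$.

By additivity, $\E[c_iv_i(A_j)]=V^x_{i\sigma(j)}$, where $V^x$ is the final market of this run. The equilibrium conditions give
\[
\E[c_iv_i(A_i)]-q_{\sigma(i)}\ =\ u_i\ \ge\ \E[c_iv_i(A_j)]-q_{\sigma(j)}
\]
for all $i,j$. So the lottery is envy-freeable for the scaled valuations, and Lemma~\ref{lem:dual} yields the claim.

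For general values, apply this result to $v_i^\eta(g)=v_i(g)+\eta$ along a sequence $\eta\downarrow0$. There are finitely many allocations. We may therefore pass to a subsequence along which the lotteries converge and the set of allocations meeting each ex-post condition is constant. All conditions are weak inequalities that are continuous in the values and the probabilities. Hence the limit lottery satisfies them for $v_1,\dots,v_n$.
\end{proof}

\section{Complete Allocations}\label{sec:complete}

When every good must be allocated, there are two ways to place the last one. Both keep the ex-ante guarantee exact. For $\theta=1/2$, the factor below is $1/4$.

\begin{theorem}\label{thm:complete}
Let the valuations be additive, let $\theta\in[1/2,1)$, and put $\alpha=(1-\theta)/2$. For each of the following properties, there is an ex-ante envy-free lottery over complete allocations that has the property and whose outcome is $\alpha$-EFX with probability at least $\theta$:
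\begin{enumerate}[label=\rm{\alph*)},itemsep=2pt,topsep=2pt]
\item every outcome is $\alpha$-EF2X;
\item in every outcome, at least $n-1$ agents are $\alpha$-satisfied.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Draw $A$ from the lottery of Theorem~\ref{thm:main}, and give the unallocated good, if there is one, to a uniformly random agent. Agent $i$'s expected value for every bundle grows by the same amount $\E[v_i(D(A))]/n$. So ex-ante envy-freeness is preserved. With probability at least $\theta$, nothing is added and the outcome is $\alpha$-EFX.

Among any two distinct goods in the new bundle of agent $j$, at least one, say $h$, belongs to $A_j$. Removing both leaves a subset of $(A_j\setminus\{h\})\cup D(A)$. Since $A$ is robustly $\alpha$-EFX, the new allocation is $\alpha$-EF2X.

b) Assume positive values, and add one step before the rounding in Algorithm~\ref{alg}. If a good $g$ is unfinished, take the box $z$ from Lemma~\ref{lem:loop} and add the remaining share $1-\sum_jx_{jg}$ to $x_{zg}$. Lemma~\ref{lem:cycle} with $Z=\{z\}$ restores an equilibrium with the same utilities.

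All goods are now finished. Conditions (A1) and (A3) still hold, and (A2) can fail only for $x_{zg}$. By Lemma~\ref{lem:expost}, every agent other than the new holder of $z$ is $\alpha$-satisfied in every outcome. The holder of $z$ is $\alpha$-satisfied whenever she receives $g$, which has probability $x_{zg}\ge\theta$.

As before, this lottery is envy-freeable, and the construction applies to every rescaling of the valuations. The lotteries over complete allocations that satisfy b) and are $\alpha$-EFX with probability at least $\theta$ form a compact convex set. Lemma~\ref{lem:dual} and the limit argument of Theorem~\ref{thm:main} complete the proof.
\end{proof}

\begin{remark}
Part b) shows where our argument stops. The last agent to move into box $z$ may value almost nothing in it except $g$, while other agents need small shares of $g$ to keep the market in equilibrium. When $g$ goes to one of them, she is left with almost nothing. We do not know whether a different construction gives exact ex-ante envy-freeness and a constant approximation of EFX for all agents, with no good ever left unallocated.
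\end{remark}

\appendix
\section{An Example Illustrating the Need for Shares}\label{app}

Panchapakesan and Vaish \cite{PV} show that EFX and envy-freeability can be incompatible for four agents. The next example rules out every approximation as well. An allocation is envy-freeable if the lottery that always selects it is. Summing the defining inequalities shows that no permutation of its bundles can then increase $\sum_iv_i(A_i)$.

\begin{proposition}
For every $\alpha\in(0,1]$, there is an additive instance with four agents and five goods in which no complete $\alpha$-EFX allocation is envy-freeable.
\end{proposition}

\begin{proof}
Let $0<\varepsilon<\min\{\alpha,1/2\}$, and use the following values.
\begin{center}
\begin{tabular}{@{}cccccc@{}}
\toprule
 & $s_1$ & $s_2$ & $b_1$ & $b_2$ & $g$\\ \midrule
Agent 1 & $80$ & $0$ & $0$ & $50$ & $40$\\
Agent 2 & $0$ & $80$ & $50$ & $0$ & $40$\\
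Agent 3 & $1$ & $\varepsilon^2$ & $\varepsilon$ & $\varepsilon^2$ & $\varepsilon^2$\\
Agent 4 & $\varepsilon^2$ & $1$ & $\varepsilon^2$ & $\varepsilon$ & $\varepsilon^2$\\ \bottomrule
\end{tabular}
\end{center}
Suppose that $A$ is complete, $\alpha$-EFX and envy-freeable. Agents 3 and 4 contribute less than $5$ to the total value, while agents 1 and 2 contribute multiples of $10$. So $A$ maximizes $v_1(A_1)+v_2(A_2)$ among all permutations of its bundles.

Agents 3 and 4 have nonempty bundles, since some bundle has at least two goods and their values are positive. If $A_1=\emptyset$, maximality forces $s_1,b_2,g\in A_2$, and then agent 1 is not $\alpha$-satisfied. The same argument applies to agent 2. So $A$ consists of one pair and three singletons. Up to symmetry there are three cases.

\smallskip
\noindent\emph{The pair contains $s_1$.} Agent 3 must hold it, because $\varepsilon<\alpha$. Then agent 1 gains at least $30$ by swapping with agent 3, contradicting maximality.

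\smallskip
\noindent\emph{The pair is $\{b_2,g\}$.} Maximality gives the pair to agent 1 and $s_2$ to agent 2. Agent 4 has value $\varepsilon^2<\alpha\,v_4(b_2)$, a contradiction.

\smallskip
\noindent\emph{The pair is $\{b_1,b_2\}$.} Maximality gives $s_1$ to agent 1 and $s_2$ to agent 2. The agent who holds $g$ has value $\varepsilon^2$, but values one good of the pair at $\varepsilon$. This is again a contradiction.
\end{proof}

Shares resolve this instance. Give $s_1,s_2,b_1,b_2$ to agents $1,2,3,4$, respectively, and give $g$ to agent 3 or agent 4 with probability $1/2$ each. Both outcomes are complete and EFX, and the lottery is envy-freeable with $p=(1,1,0,0)$.

\begin{thebibliography}{99}\small
\bibitem{AMMMSSW} H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, C.~Weidenbach. EFX need not exist. arXiv:2604.18216, 2026.
\bibitem{ADG} A.~Alkan, G.~Demange, D.~Gale. Fair allocation of indivisible goods and criteria of justice. \emph{Econometrica} 59, 1991.
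\bibitem{AMN} G.~Amanatidis, E.~Markakis, A.~Ntokos. Multiple birds with one stone: Beating $1/2$ for EFX and GMMS via envy cycle elimination. \emph{Theoretical Computer Science} 841, 2020.
\bibitem{AFSV} H.~Aziz, R.~Freeman, N.~Shah, R.~Vaish. Best of both worlds: Ex ante and ex post fairness in resource allocation. \emph{Operations Research} 72, 2024. Based on papers by Freeman, Shah and Vaish (EC 2020) and by Aziz (WINE 2020).
\bibitem{BEF} M.~Babaioff, T.~Ezra, U.~Feige. Best-of-both-worlds fair-share allocations. arXiv:2102.04909, 2021.
\bibitem{BLLLL} X.~Bei, Z.~Li, J.~Liu, S.~Liu, X.~Lu. Fair division of mixed divisible and indivisible goods. \emph{Artificial Intelligence} 293, 2021.
\bibitem{BCFF} B.~Berger, A.~Cohen, M.~Feldman, A.~Fiat. Almost full EFX exists for four agents. AAAI, 2022.
\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D.~Procaccia, N.~Shah, J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation} 7, 2019.
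\bibitem{CKMS} B.~R.~Chaudhury, T.~Kavitha, K.~Mehlhorn, A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing} 50, 2021.
\bibitem{FMNP} M.~Feldman, S.~Mauras, V.~V.~Narayan, T.~Ponitka. Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations. EC, 2024. arXiv:2304.03706.
\bibitem{HS} D.~Halpern, N.~Shah. Fair division with subsidy. SAGT, 2019.
\bibitem{KPVVY} T.~Kavitha, S.~Panchapakesan, R.~Vaish, V.~Viswanathan, J.~Yadav. Best-of-both-worlds guarantees with fairer endings. arXiv:2507.16209, 2025.
\bibitem{LMMS} R.~J.~Lipton, E.~Markakis, E.~Mossel, A.~Saberi. On approximately fair allocations of indivisible goods. EC, 2004.
\bibitem{PV} S.~Panchapakesan, R.~Vaish. Best-of-both-worlds fair division via subsidies. arXiv:2610.14994, 2026.
\bibitem{PR} B.~Plaut, T.~Roughgarden. Almost envy-freeness with general valuations. SODA, 2018.
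\bibitem{Prakash} V.~Prakash HV. $1/\sqrt2$-EFX allocations exist. arXiv:2611.41829, 2026.
\bibitem{SS} L.~S.~Shapley, M.~Shubik. The assignment game I: The core. \emph{International Journal of Game Theory} 1, 1971.
\end{thebibliography}

\end{document}
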